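# Critical velocities for the stability of soliton pairs in a two-component Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact soliton pairs of a uniform one-dimensional binary condensate with arbitrary masses and scattering lengths. Bright-dark pairs with repulsive interspecies coupling, and dark-dark pairs with attractive coupling, are proved to be nonlinearly stable above a unique critical speed and linearly unstable below it. This speed solves an explicit equation, and is elementary for dark-dark pairs of equal masses. An algebraic inequality decides when a bright-dark pair is stable at every speed. Bright-bright pairs are stable exactly when the two species attract. Equal-mass dark-dark pairs with repulsive coupling are unstable at every speed below that of spin sound. The Painlevé condition is neither necessary nor sufficient for stability.

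## I. Introduction

Binary condensates carry solitons that have no one-component counterpart, such as the bright-dark pair, which has been predicted and observed [1]. The coupled Gross-Pitaevskii equations have exact bright-dark, bright-bright and dark-dark solutions for open sets of masses and scattering lengths [2]. Csire, Schumayer and Apagyi [3] tabulated the ranges in which these pairs exist and simulated several of them. They associated long-lived pairs with a relation among the scattering lengths obtained from the Painlevé test [4]. Their tables express existence conditions, however, and do not decide dynamical stability.

For equal masses the stability of bright-bright pairs is well understood [5]. Much less has been proved when a component is dark. Bright-dark pairs with general couplings or unequal dispersions have been studied numerically and perturbatively [6], and shallow dark-dark pairs by asymptotic expansion [7]. Morera et al. [8] treated symmetric dark-dark pairs by perturbation theory and simulation. They found that weak attraction splits the static pair, and they expected repulsion to destabilise it too on the infinite line.

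On the rigorous side, López-Martínez [9] constructed bright-dark waves variationally and listed their orbital stability as open, even in the Manakov case. Kowalczyk, Mederski and Miranda [10] proved stability when the bright component vanishes, and posed the case of a nonzero bright component as an open problem.

Here we derive sharp stability conditions for the pairs of Ref. [3], with no assumption of weak coupling or low speed. The starting point is that the energy is exactly the sum of two one-component energies and a multiple of a square. A perturbative version of this splitting appears in Ref. [8] for symmetric dark-dark pairs. The energy-momentum method [11] then reduces stability to the sign of one number, which we compute.

Section II introduces the model and the response of a single soliton to a potential. Section III derives the criterion and the critical velocity, and treats the three kinds of pair. Section IV collects the results and the cases left open.

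## II. The model

We use the equations of Ref. [3] without the longitudinal trap,

$$
i\partial_t\psi_j=\Big[-\frac{d_j}{2}\partial_{xx}+b_{j1}|\psi_1|^2+b_{j2}|\psi_2|^2\Big]\psi_j ,\tag{1}
$$

where $d_1=1$, $d_2=\kappa=m_1/m_2$ and $b_{12}=b_{21}\ne0$.

### A. Coupled soliton excitations

Put $\sigma_j=1$ for a bright component and $\sigma_j=-1$ for a dark one. Whenever positive numbers $c_1,c_2$ satisfy

$$
b_{j1}\sigma_1c_1+b_{j2}\sigma_2c_2=-d_j ,\tag{2}
$$

Eq. (1) has, for all $k>0$ and real $v$ and with suitable $\omega_j$, the solution [2,3]

$$
\psi_j=\sqrt{c_j}\,e^{-i\omega_jt}\times
\begin{cases}
k\,\mathrm{sech}[k(x-vt)]\,e^{ivx/d_j}&\text{(bright)},\\
k\tanh[k(x-vt)]+iv/d_j&\text{(dark)}.
\end{cases}\tag{3}
$$

If $\Delta=b_{11}b_{22}-b_{12}^2\ne0$, then $\sigma_1c_1=C_1$ and $\sigma_2c_2=-C_2$, where

$$
C_1=\frac{\kappa b_{12}-b_{22}}{\Delta},\qquad C_2=\frac{\kappa b_{11}-b_{12}}{\Delta}
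$$

are the constants of Ref. [3]. Our arguments use only Eq. (2), so they include the Manakov case. By scaling we set $k=1$; speeds are then measured in units of $k$.

### B. Transformed equations

Write $S=\mathrm{sech}\,x$, $T=\tanh x$, $s=S^2$ and $a_j=v/d_j$. We use $\langle f,h\rangle=\mathrm{Re}\int\bar fh\,dx$ and its norm $\|\cdot\|$. Pass to the comoving frame, remove $\sqrt{c_j}$ and the exponential factors in Eq. (3), and call the resulting fields $w_j$. The profile $u_j$, the density variable $n_j$ and a one-component functional $F_j$ are

$$
\begin{aligned}
&\text{bright:}&&u_j=S,&&n_j=|w_j|^2,&&F_j=\tfrac12\int\big(|w_j'|^2+n_j-n_j^2\big),\\
&\text{dark:}&&u_j=T+ia_j,&&n_j=1+a_j^2-|w_j|^2,&&F_j=\tfrac12\int\big(|w_j'|^2+n_j^2\big)-a_jP_j .
\end{aligned}
$$

For a bright component $P_j=\int\mathrm{Im}\,\bar w_jw_j'$. For a dark one, $P_j$ is the untwisted momentum [12], defined modulo $2\pi(1+a_j^2)$ by

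$$
P_j=\lim_{L\to\infty}\Big(\int_{-L}^L\mathrm{Im}\,\bar w_jw_j'-(1+a_j^2)\,[\arg w_j]_{-L}^{L}\Big).
$$

In both cases $u_j$ is a critical point of $F_j$, at which $n_j=s$.

Define

$$
\mu_j=c_jd_j,\qquad g=-\sigma_1\sigma_2\,b_{12}c_1c_2 .
$$

Equation (2) says that $b_{jj}c_j^2=g-\sigma_j\mu_j$. Substituting this into the interaction energy turns Eq. (1) into $2ic_j\partial_tw_j=\nabla_jF$, with

$$
F=\mu_1F_1+\mu_2F_2+\frac g2\int(n_1-n_2)^2 .\tag{4}
$$

The last term vanishes on the pair. If $g<0$, displacing one component lowers $F$ at fixed momentum and particle number, so the pair cannot be a constrained minimum of the energy.

We consider all data of finite energy: $w_j\in H^1$ if bright, and $w_j',n_j\in L^2$ if dark. After subtracting a smoothed copy of the initial dark components, the nonlinearity is locally Lipschitz in $H^1$, and the standard Cauchy theory applies [10,13]. The solution continues as long as the norms just listed stay bounded. It conserves $F$, $P=c_1P_1+c_2P_2$ and the bright numbers $N_j=\int n_j$, with $P_j$ followed continuously in time.

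We measure the deviation of a component by

$$
\|w_j-u_j\|_{H^1}\ \ \text{(bright)},\qquad \|w_j'-u_j'\|+\|S(w_j-u_j)\|+\|n_j-s\|\ \ \text{(dark)}.
$$

Let $\delta$ be the infimum of the sum of the two deviations over a common translation and two constant phases of $w$. The pair is called *stable* if all data with small $\delta$ give global solutions with $\sup_t\delta(t)\le C\delta(0)$. It is called *unstable* if the linearised equation has a solution $e^{\lambda t}f$ with $0\ne f\in H^1$ and $\mathrm{Re}\,\lambda>0$.

### C. Response of a single soliton

A perturbation $f$ of $u_j$ changes $n_j$ and $P_j$ to first order by

$$
\eta(f)=2\sigma_j\mathrm{Re}(\bar u_jf),\qquad \pi_j(f)=2\int\mathrm{Im}(\bar fu_j').
$$

The second variation of $F_j$ is

$$
Q_j(f)=\begin{cases}\int\big(|f'|^2+(1-2s)|f|^2-\eta^2\big)&\text{(bright)},\\[2pt]
\int\big(|f'|^2-2s|f|^2+\eta^2-2a_j\mathrm{Im}\,\bar ff'\big)&\text{(dark)}.\end{cases}
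$$

Its domain $X_j$ is $H^1$ in the bright case. In the dark case it is the completion of $H^1$ in the norm $\|f'\|+\|Sf\|+\|\eta(f)\|$.

We need three classical facts [12,14,15]:

- $Q_j(f)+C\|Sf\|^2$ is bounded and coercive on $X_j$ for large $C$, and the added term is compact.
- The kernel of $Q_j$ is spanned by $u_j'$ and $iu_j$.
- $Q_j$ has exactly one negative direction.

To see the first fact for a dark soliton, write $f=u_j(\alpha+i\phi)$ at large $|x|$. After an integration by parts the integrand tends to

$$
(1+a_j^2)\big[\alpha'^2+(\phi'-2a_j\alpha)^2+4\alpha^2\big].\tag{5}
$$

For bright and black solitons, the other two facts follow from the Pöschl-Teller spectra for $\mathrm{Re}\,f$ and $\mathrm{Im}\,f$. For grey solitons, completing the square in $\phi'$ leaves a Sturm-Liouville form in $\eta$, whose zero mode $s'$ has one node.

Put $\Lambda=2s+xs'$. Differentiating the one-soliton families with respect to velocity gives vectors $\xi_j$ with $Q_j(\xi_j,f)=\pi_j(f)$. With $M_j=Q_j(\xi_j)$, they are

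$$
\begin{aligned}
&\text{bright:}&&\xi_j=ixS,&&M_j=2,&&\eta(\xi_j)=0,\\
&\text{dark:}&&\xi_j=i-a_j(T+xs),&&M_j=-4,&&\eta(\xi_j)=-a_j\Lambda .
\end{aligned}\tag{6}
$$

In the bright case, $\zeta=(xS)'$ also satisfies $Q_j(\zeta,f)=-\int\eta(f)$, $\eta(\zeta)=\Lambda$ and $Q_j(\zeta)=-2$.

Let $Y_j\subset X_j$ be defined by $\pi_j=0$ and, in the bright case, $\int\eta=0$. This space is $Q_j$-orthogonal to a negative direction. Hence $Q_j\ge0$ on $Y_j$, with equality only on the kernel.

The reflection $\Theta f_j(x)=\sigma_j\overline{f_j(-x)}$ fixes $u_j$, $\xi_j$ and $\zeta$, and preserves $Q_j$. For real even $h\in L^2$, the functional $\langle h,\eta(\cdot)\rangle$ vanishes on the kernel. Therefore

$$
Q_j(f,\cdot)=\langle h,\eta(\cdot)\rangle\tag{7}
$$

has a unique solution with $\Theta f=f$. This defines a bounded symmetric operator $K_jh=\eta(f)$ on even functions. Adding to $f$ the multiple of $\zeta$ or $\xi_j$ that brings it into $Y_j$ gives the constrained response

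$$
R_jh=K_jh+\gamma_j\langle h,\Lambda\rangle\Lambda,\qquad \gamma_j=\tfrac12\ \text{(bright)},\quad\gamma_j=\tfrac14a_j^2\ \text{(dark)}.\tag{8}
$$

Since $Q_j\ge0$ on $Y_j$, we have $R_j\ge0$.

Bright and dark solitons turn out to respond through the same operator. We use Appell's identity: if $U''=2WU$ with $W$ real, then $\rho=|U|^2$ satisfies $\rho'''=8W\rho'+4W'\rho$. Here $(U,W)=(S,\tfrac12-s)$ or $(e^{-ia_jx}u_j,-s-\tfrac12a_j^2)$. Equation (7) is the linearisation of $U''=2WU$ with $\delta W=-\eta-\sigma_jh$ and $\delta\rho=\sigma_j\eta$. In both cases $\rho_j=|u_j|^2$ obeys $8W-4\sigma_j\rho_j=4-12s$. The linearised identity therefore reads

$$
(\mathcal L\eta)'=4(\rho_jh'+2\rho_j'h),\qquad \mathcal L=-\partial_{xx}+4-12s .\tag{9}
$$

This holds whatever the parity of $h$. The kernel of $\mathcal L$ is spanned by the odd function $s'$, so for even $h$

$$
K_jh=4\mathcal L^{-1}\Big(\rho_jh+\int_{-\infty}^x\rho_j'h\Big).\tag{10}
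$$

We also record that $\mathcal Ls=-6s^2$, $\mathcal L\Lambda=-8s$, $\|s\|^2=\tfrac43$, $\langle s,\Lambda\rangle=2$ and $\|\Lambda\|^2=\tfrac83+\tfrac{4\pi^2}{45}$.

## III. Stability analysis

### A. The criterion

The second variation of Eq. (4) is

$$
H(f)=\mu_1Q_1(f_1)+\mu_2Q_2(f_2)+g\|\eta(f_1)-\eta(f_2)\|^2 .
$$

Let $\mathcal C$ be the space of perturbations that preserve $P$ and the bright $N_j$ to first order. Its elements have the form

$$
f=\theta\Big(\frac{\xi_1}{c_1M_1},-\frac{\xi_2}{c_2M_2}\Big)+(f_1^0,f_2^0),\qquad f_j^0\in Y_j ,
$$

where $\theta$ is the momentum passed from one component to the other. By Eq. (6),

$$
H(f)=-D\theta^2+\sum_j\mu_jQ_j(f_j^0)+g\big\|\theta vA\Lambda+\eta(f_1^0)-\eta(f_2^0)\big\|^2,\tag{11}
$$

$$
A=\sum_{\rm dark}\frac1{4\mu_j},\qquad D=\sum_{\rm dark}\frac{d_j}{4c_j}-\sum_{\rm bright}\frac{d_j}{2c_j}.\tag{12}
$$

Suppose that $g>0$, so that Eq. (11) is convex in $f^0$. Put $R=R_1/\mu_1+R_2/\mu_2$ and $V=(1+gR)^{-1}\Lambda$. The stationarity conditions are solved by

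$$
\eta(f_1^0)=-\theta vAg\,R_1V/\mu_1,\qquad \eta(f_2^0)=\theta vAg\,R_2V/\mu_2 ,
$$

with $\Theta f=f$. The minimum at fixed $\theta$ is therefore $\theta^2(v^2A^2J-D)$, where

$$
J=g\langle V,\Lambda\rangle=\big\langle\Lambda,(g^{-1}+R)^{-1}\Lambda\big\rangle>0.\tag{13}
$$

We now prove the following criterion.

$$
\textit{For } g>0 \textit{ the pair is stable if } v^2A^2J>D \textit{ and unstable if } v^2A^2J<D.\tag{14}
$$

*Stability.* If $v^2A^2J>D$, then $H\ge0$ on $\mathcal C$. Equality forces $\theta=0$, $f_j^0\in\ker Q_j$ and $\eta(f_1^0)=\eta(f_2^0)$. Thus $H$ vanishes only on the span of the symmetry directions $(u_1',u_2')$, $(iu_1,0)$ and $(0,iu_2)$. Being coercive up to a compact term, $H$ is coercive on any closed complement of this span in $\mathcal C$.

Let $\delta$ be small. By the implicit function theorem we can choose the translation and phases so that $w-u$ is orthogonal in $L^2(-1,1)$ to the symmetry directions. For a bright component set $f_j=w_j-u_j$. A dark component has no zeros for $|x|\ge1$, and we write

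$$
w_j=e^{i\phi}(u_j+\varepsilon),\qquad f_j=\varepsilon+i\phi u_j ,
$$

with $\phi=\arg(w_j/u_j)$ for $|x|\ge1$, and $\phi$ small and affine on $[-1,1]$. This representation is valid also at $v=0$.

Since $\varepsilon/u_j$ is real for $|x|\ge1$, both $\|f_j\|_{X_j}$ and the deviation of $w_j$ are comparable to $\|\varepsilon\|_{H^1}+\|\phi'\|+|\phi(0)|$. Moreover,

$$
P_j(w_j)-P_j(u_j)=\int\big(\mathrm{Im}\,\bar\varepsilon\varepsilon'+2\,\mathrm{Im}\,\bar\varepsilon u_j'-\phi'n_j\big)
$$

fixes a continuous branch of $P_j$ near the orbit. The integrands of $F$ and $P$ are polynomials in $\varepsilon,\varepsilon',\phi'$, at most quadratic in the derivatives. Hence

$$
F(w)-F(u)=\tfrac12H(f)+O(\|f\|_X^3).
$$

Also $f=w-u+O(\|f\|_X^2)$ on $[-1,1]$, so $f$ satisfies the orthogonality conditions up to this error. As in Ref. [15], it follows that for large $C$ the conserved quantity

$$
F(w)-F(u)+C\big[P(w)-P(u)\big]^2+C\sum_{\rm bright}(N_j-2)^2
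$$

is comparable to $\delta^2$ near the orbit. Continuity in time gives $\delta(t)\le C'\delta(0)$, and hence global existence.

*Instability.* We use the variational principle of Vakhitov and Kolokolov [16]. After multiplying $f_j$ by $\sqrt{2c_j}$, the linearised equation is $\partial_tf=-i\mathcal Hf$, where $\mathcal H$ is the self-adjoint operator of $H$. Suppose that $L^2=Z\oplus iZ$, with both real subspaces reducing $\mathcal H$. Put $\mathcal B=\mathcal H|_Z$ and $\mathcal A=-i\mathcal Hi|_Z$. Assume that

1. $\mathcal A\ge0$;
2. $H(f)+C\|Sf\|^2\ge c\|f'\|^2$ for some $c,C>0$;
3. $H(h)<0$ for some $h\in Z\cap H^1$ orthogonal to $\ker\mathcal A$.

Minimise $H(h)$ over $h=\mathcal A^{1/2}z$, with $z\in Z\cap H^2$ and $\|z\|=1$. By the spectral theorem, multiples of such $h$ are dense in $Z\cap H^1\cap(\ker\mathcal A)^\perp$, so the infimum is negative. The bound $\|h\|^2=\langle z,\mathcal A^{1/2}h\rangle\le C\|h\|_{H^1}$ and assumption 2 show that it is finite and that minimising sequences are bounded. Assumption 2 also makes $H$ weakly lower semicontinuous. The infimum, say $-\lambda^2$ with $\lambda>0$, is therefore attained.

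The minimiser solves $\mathcal{AB}h=-\lambda^2h$, and lies in $H^4$ by ellipticity. Then $h-i\mathcal Bh/\lambda$ is an eigenfunction with eigenvalue $\lambda$.

Now let $g>0$ and $v^2A^2J<D$, and take $Z=\{f:\Theta f=f\}$. Elements of $iZ\cap H^1$ lie in $Y_1\times Y_2$ by parity, which gives assumption 1. Assumption 2 follows from Sec. II C. The square-integrable zero modes in $iZ$ are the translation and the bright phase rotations. Orthogonality to $\ker\mathcal A$ therefore means exactly that $h\in\mathcal C$. The minimiser of Eq. (11) at $\theta=1$ is $\Theta$-invariant and has $H<0$. Since $H^1$ is dense in $X_j$ and $\mathcal C$ has finite codimension, assumption 3 follows. This proves the criterion (14).

### B. The critical velocity

Let $g>0$ and let at least one component be dark. By Eqs. (8) and (10), $R=R^{(0)}+v^2R^{(1)}$ with $R^{(0)},R^{(1)}$ independent of $v$. Both are nonnegative, because $R\ge0$ for every $v$. Hence

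$$
v^2J=\big\langle\Lambda,\big[v^{-2}(g^{-1}+R^{(0)})+R^{(1)}\big]^{-1}\Lambda\big\rangle
$$

is continuous and strictly increasing in $|v|$.

Equation (10) gives $K_js=-s$ for a bright component and $K_js=s-\tfrac12(1+a_j^2)\Lambda$ for a dark one. Thus $\langle s,R_js\rangle$ equals $\tfrac23$ or $\tfrac13$ respectively, at every speed. The Cauchy-Schwarz inequality $\langle s,\Lambda\rangle^2\le J\langle s,(g^{-1}+R)s\rangle$ and $R\ge0$ yield

$$
J_*\le J\le g\|\Lambda\|^2,\qquad J_*=12\Big(\frac4g+\sum_{\rm bright}\frac2{\mu_j}+\sum_{\rm dark}\frac1{\mu_j}\Big)^{-1}.
$$

So $v^2J$ increases from $0$ to $\infty$, and the criterion takes the following form.

*If $D<0$, the pair is stable at every speed. If $D\ge0$, there is a unique $v_c\ge0$ such that the pair is stable for $|v|>v_c$ and unstable for $|v|<v_c$. It satisfies*

$$
\frac{D}{A^2g\|\Lambda\|^2}\le v_c^2\le\frac{D}{A^2J_*}.\tag{15}
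$$

To evaluate $J$ exactly, introduce

$$
\gamma=\sum_j\frac{\gamma_j}{\mu_j},\qquad
\nu^2=4+4g\sum_{\rm dark}\frac{1+a_j^2}{\mu_j},\qquad
\tau=6-4g\sum_j\frac{\sigma_j}{\mu_j},\tag{16}
$$

and $r=4g\sum_j\rho_j/\mu_j=\nu^2-4+(6-\tau)s$. Apply $\partial_x\mathcal L$ to $(1+gR)V=\Lambda$. By Eqs. (8), (9) and (13),

$$
\mathcal DV\equiv(\mathcal LV)'+rV'+2r'V=-8(1-\gamma J)s'.\tag{17}
$$

One integration gives $(-\partial_{xx}+\nu^2)V=O(s)$. As $\nu>2$, the analytic even function $V$ and its derivatives are $O(s)$. The same is then true of

$$
y=\frac1{2s}\int_{-\infty}^xs'V .
$$

With $\vartheta=-T^{-1}\partial_x$ we have $V=(\vartheta+2)y$.

Set $\mathcal M=-T^2\partial_xT^{-2}\partial_x+\nu^2-\tau s$. For every $m$ one finds $\vartheta S^m=mS^m$ and

$$
\begin{aligned}
\mathcal DS^m&=-TS^m\big[m(\nu^2-m^2)+(m+4)(m^2-m-\tau)s\big],\\
\mathcal MS^m&=S^m\big[\nu^2-m^2+(m^2-m-\tau)s\big].
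\end{aligned}\tag{18}
$$

Therefore $\mathcal D(\vartheta+2)=\partial_x(\vartheta+2)\mathcal M$ on $x>0$. The kernel of $\partial_x(\vartheta+2)$ is spanned by $1$ and $1/s$, and contains no nonzero decaying function. Equation (17) thus reduces to

$$
\mathcal My=-2(1-\gamma J)s .\tag{19}
$$

For even functions define, using Hadamard's finite part at $x=0$,

$$
[y,z]=\mathrm{f.p.}\!\int_{\mathbb R}yz\,\frac{s\,dx}{T^2}=\mathrm{f.p.}\!\int_0^1yz\,(1-s)^{-3/2}ds .
$$

In the integrations by parts below, the boundary terms at $x=0$ are odd and have no finite part. In particular, $s^{-1}\mathcal M$ is symmetric for this form. Since $s'V=(2sy)'$ and $(\Lambda/s')'=T^{-2}$, we also have

$$
J=-2g\,[y,1].\tag{20}
$$

By Eq. (18), the Jacobi functions $y_n=S^\nu P_n^{(\nu,-3/2)}(1-2s)$ satisfy

$$
\mathcal My_n=(\tau_n-\tau)\,s\,y_n,\qquad\tau_n=(\nu+2n)(\nu+2n-1).
$$

They are mutually orthogonal. Rodrigues' formula, continued analytically in the second Jacobi parameter, gives

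$$
[y_n,y_n]=\frac{\Gamma(n+\nu+1)\,\Gamma(n-\frac12)}{n!\,(2n+\nu-\frac12)\,\Gamma(n+\nu-\frac12)},\qquad
[1,y_n]=\frac{\nu\,\Gamma(n+\frac\nu2)\,\Gamma(n-\frac12)}{2\,n!\,\Gamma(n+\frac{\nu+1}2)} .
$$

Parseval's identity holds although $[y_0,y_0]<0$. Indeed, in the variable $s$ the form is continuous on $L^2(0,1)\cap C^1[\frac12,1]$, and the span of the $y_n$ is dense in this space by the Weierstrass theorem. Since $[y_n,y_n]>0$ for $n\ge1$, the form is nonnegative on the orthogonal complement of $y_0$, where the usual proof applies.

Equation (19) gives $(\tau_n-\tau)[y,y_n]=-2(1-\gamma J)[1,y_n]$. If $\tau=\tau_n$ for some $n$, then $\gamma J=1$. Otherwise, Parseval's identity in Eq. (20) gives $J=g(1-\gamma J)I$, where

$$
I(\nu,\tau)=\nu^2\sum_{n=0}^\infty\frac{2n+\nu-\frac12}{\tau_n-\tau}\;
\frac{\Gamma(n-\frac12)\,\Gamma(n+\nu-\frac12)}{n!\,\Gamma(n+\nu+1)}
\left[\frac{\Gamma(n+\frac\nu2)}{\Gamma(n+\frac{\nu+1}2)}\right]^2 .\tag{21}
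$$

The terms are $O(n^{-5})$. In both cases $1/J=\gamma+1/(gI)$, with $1/I=0$ at the poles. Hence, *for $D>0$, the critical velocity is the unique positive root of*

$$
\frac{A^2v^2}{D}=\gamma+\frac1{g\,I(\nu,\tau)} .\tag{22}
$$

As a check, take $\tau=2$. Then $y$ is proportional to $s$, which gives $I=-16/(\nu^2-4)$ and $J=J_*$. The upper bound in Eq. (15) is attained in this case.

### C. Moving bright-dark soliton pairs

Let component 1 be bright and component 2 dark. Then $c_j=C_j$, and $g>0$ means $b_{12}>0$. From Eq. (12),

$$
D=\frac{\kappa c_1-2c_2}{4c_1c_2},\qquad A=\frac1{4\kappa c_2}.
$$

Thus *a bright-dark pair with $b_{12}>0$ is stable at every speed if*

$$
\kappa c_1<2c_2,\qquad\text{that is,}\qquad\frac{\kappa(2b_{11}+b_{22})-(\kappa^2+2)b_{12}}{\Delta}>0\quad(\Delta\ne0).\tag{23}
$$

*If $\kappa c_1>2c_2$, it is unstable below the speed given by Eq. (22) and stable above it.* At equality every moving pair is stable. Physically, condition (23) says that the positive mass $2c_1$ of the bright soliton is smaller than the magnitude $4c_2/\kappa$ of the negative mass of the dark one.

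The open problem of Ref. [10] concerns $\kappa=1$, $b_{12}>b_{22}>0$ and $\Delta>0$. In this range

$$
\frac{c_1}{c_2}=\frac{b_{12}-b_{22}}{b_{11}-b_{12}}<\frac{b_{22}}{b_{12}}<1,
$$

so all the waves (3) are stable. The same holds in the Manakov case, where Eq. (2) gives $c_2>c_1$.

In terms of the couplings $b_{ij}$, the Painlevé condition of Refs. [3,4] is

$$
2+\frac{b_{12}\,(2b_{12}-\kappa b_{11}-b_{22}/\kappa)}{\Delta}=\frac{(2n+1)^2+7}{16},
$$

with $n$ a nonnegative integer. This is the same as $\tau=n(n+1)$. It is not necessary for stability, because condition (23) is open. Nor is it sufficient. The values $\kappa=2$ and $(b_{11},b_{22},b_{12})=(\frac14,3,1)$ satisfy it with $n=2$, but they give $c_1=4$ and $c_2=2$, so the pair at rest is unstable.

All four bright-dark parameter sets simulated in Ref. [3], including the two detuned ones, satisfy condition (23). The decay seen there, for solitons superimposed on a trapped cloud, is therefore not an instability of the uniform pair.

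### D. Bright-bright soliton pairs

Here $A=0$ and $D<0$. If $b_{12}<0$, then $g>0$ and the criterion (14) gives stability.

If $b_{12}>0$, then $g<0$. We apply the instability argument of Sec. III A with $Z$ the real functions. The operator $\mathcal A$ is diagonal, and its entries are positive multiples of $-\partial_{xx}+1-2s\ge0$, with kernel $S$. Assumption 2 holds because $|\eta(f_j)|\le2S|f_j|$. The relative displacement $h=(S',0)$ is orthogonal to the kernel, and $H(h)=g\|s'\|^2<0$.

Hence *for every mass ratio and speed, the bright-bright pair is stable if $b_{12}<0$ and unstable if $b_{12}>0$.* This extends the equal-mass results [5], and agrees with the instability of the three Li-K examples in Ref. [3].

### E. Dark-dark soliton pairs

Here $D>0$, and $g>0$ means $b_{12}<0$. Thus *for attractive coupling and any mass ratio, the pair is unstable below the positive speed given by Eq. (22) and stable above it.*

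For equal masses the speed is elementary. Define $\beta$ and $\ell>0$ by

$$
\beta=1+g\Big(\frac1{c_1}+\frac1{c_2}\Big)=\frac{(b_{11}-b_{12})(b_{22}-b_{12})}{\Delta},\qquad \ell(\ell+1)=2+4\beta .
$$

Then $\tau=\ell(\ell+1)$, $\nu^2=4\beta+4(\beta-1)v^2$, $D=A$ and $\gamma=Av^2$. Equation (22) becomes $1/I=0$. Its unique root is given by $\tau=\tau_0$, that is, $\nu=\ell+1$. Restoring $k$, we obtain

$$
v_c^2=\frac{k^2}{\ell-2}=\frac{2k^2}{\sqrt{9+16\beta}-5}.\tag{24}
$$

We finally turn to equal masses with $b_{12}>0$, for which $\beta<1$. We prove that *the pair is unstable whenever $v^2<\beta(1+v^2)$*, that is, whenever it is slower than spin sound. In this range $0<\beta<1$, $1<\ell<2$ and $0<\nu^2\le4\beta<\ell^2$.

*Existence of a mode.* The combinations $c_1f_1+c_2f_2$ and $f=f_1-f_2$ decouple in the linearised equation. With $f=p+iq$,

$$
\begin{aligned}
-2\partial_tq&=-p''-2sp-2vq'+4\beta T(Tp+vq),\\
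2\partial_tp&=-q''-2sq+2vp'+4\beta v(Tp+vq).
\end{aligned}\tag{25}
$$

We write this as $\partial_tf=\mathcal Gf$ and drop the index $j$. The flow on $H^1$ conserves

$$
Q_\beta(f)=Q(f)+(\beta-1)\|\eta(f)\|^2 .
$$

For this form, the last term of Eq. (5) becomes $\nu^2\alpha^2$, so $Q_\beta+C\|Sf\|^2$ is coercive on $X$. Equation (25) also gives $|\partial_t\|Sf\|^2|\le C\|f\|_X^2$. By Gronwall's inequality the flow extends to a strongly continuous group on $X$ that preserves $Q_\beta$.

Since $Q_\beta(u')=(\beta-1)\|s'\|^2<0$, the complexified quotient $X/\ker Q_\beta$ is a Pontryagin space with at least one negative square. By the Pontryagin-Naimark theorem [17], commuting unitary operators on a space with $N$ negative squares have a common invariant nonpositive subspace of dimension $N$. Hence there is an $f\in X$ such that

$$
\mathcal Gf=\lambda f+f_0,\qquad f\notin\ker Q_\beta,\quad f_0\in\ker Q_\beta .
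$$

If $\lambda\ne0$, we absorb $f_0/\lambda$ into $f$. Then $\lambda f=\mathcal Gf\in H^{-1}$ and $f'\in L^2$, so $f\in H^1$. The reflection $\Theta$ exchanges $\lambda$ and $-\lambda$. It therefore suffices to exclude $\mathrm{Re}\,\lambda=0$.

We use one observation twice. In the variable $T$, both $\mathcal D\eta=0$ and the eigenvalue problem for Eq. (25) are Fuchsian, with singular points $\pm1$ and $\infty$. Suppose that there is just one decaying exponential, $e^{i\alpha x\mp mx}$, at each end $x\to\pm\infty$. A square-integrable solution divided by $e^{i\alpha x}S^m$ is then holomorphic at $T=\pm1$. It is thus entire and of polynomial growth, hence a polynomial in $T$.

*The case $\lambda=0$.* By Eq. (9) with $h=(1-\beta)\eta$, the function $\eta=\eta(f_0)$ solves $\mathcal D\eta=0$. The exponents at large $|x|$ are $0$ and $\pm\nu$. If $\eta\ne0$, it is therefore $S^\nu$ times a polynomial of some degree $N$. By Eq. (18), its leading term requires $\nu+N=\ell+1$. Since $0<\nu<\ell<2$, this forces $N=2$. The solution is unique up to a factor, hence even, and Eq. (18) gives

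$$
\eta\propto S^\nu\Big[1-\frac{(\nu+4)(2\nu+1)}{2(\nu+1)(\nu+2)}\,s\Big],\qquad \int\eta\ \propto\ 4+6\nu-\nu^2\ne0 .
$$

On the other hand, $\mathcal Gf=f_0$ contains the continuity equation. It expresses $\eta(f_0)$ as the derivative of the current $\mathrm{Im}(\bar uf'+\bar fu')+v\eta(f)\in L^2$, so that $\int\eta=0$.

Consequently $\eta(f_0)=0$. Then $f_0\in\ker Q$, and $f_0$ is a multiple of $iu$. Since $\mathcal Gf\in H^{-1}$ and $iu\notin H^{-1}$, we get $f_0=0$. But then $f\in\ker Q_\beta$, a contradiction.

*The case $\lambda=i\omega\ne0$.* At infinity the wave numbers $K$ satisfy

$$
(\omega-vK)^2=\Omega(K)^2,\qquad\Omega(K)=|K|\sqrt{K^2/4+\beta(1+v^2)} .
$$

The function $\Omega$ is strictly convex and exceeds $|vK|$ for $K\ne0$. The quartic therefore has two simple real roots and one pair $\alpha\pm im$ with $m>0$. Thus $(p,q)=e^{i\alpha x}S^m(\tilde p,\tilde q)$ with polynomials $\tilde p,\tilde q$, on which $\partial_x$ acts as $(1-T^2)\partial_T+i\alpha-mT$.

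If $\deg\tilde p\ge\deg\tilde q$, the leading term of the first equation (25) gives $m+\deg\tilde p=\ell$. If $\deg\tilde q\ge\deg\tilde p$, that of the second gives $m+\deg\tilde q=1$. As $1<\ell<2$, three possibilities remain.

1. $(\tilde p,\tilde q)=(0,1)$ and $m=1$. The first equation gives $v(2+4\beta)=0$, and then $\lambda=0$.
2. $(\tilde p,\tilde q)=(1,0)$ and $m=\ell$. The second equation gives $v(\ell-2)(\ell+1)=0$, and then $\lambda=0$.
3. $(\tilde p,\tilde q)=(T+p_0,q_0)$ and $m=\ell-1$, so that $4\beta=m(m+3)$. The $T^2$ terms of the two equations give $p_0=-i\alpha$ and $q_0=v$. The $T$ term of the first equation then requires
$$
(2m+1)\alpha^2+3m+m(m+5)v^2=0,
$$
although the left side is positive.

Each possibility is contradictory, which proves the instability.

The Rb-Rb example of Ref. [3] has $b_{11}=13.04$ and $b_{22}=13.52$. For $b_{12}=-3.62$, Eq. (24) gives $v_c\approx1.36\,k$. For $b_{12}=3.62$, the uniform pair is unstable for $|v|<1.15\,k$. This does not contradict the long life seen in the trap, since a discrete phonon spectrum can leave windows of stability [8].

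## IV. Summary

We have derived stability conditions for the exact soliton pairs of a uniform binary condensate. They are collected in Table I. Stability is nonlinear and holds for all small finite-energy perturbations. Instability means an exponentially growing localised mode of the linearised equation.

**Table I.** Stability of the pairs (3). The speed $v_c$ is the root of Eq. (22), and is given by Eq. (24) for dark-dark pairs of equal masses.

| Pair | $b_{12}$ | Further condition | Result |
|---|---|---|---|
| bright-dark | $+$ | $\kappa c_1<2c_2$ | stable for all $v$ |
| bright-dark | $+$ | $\kappa c_1=2c_2$ | stable for $v\ne0$ |
| bright-dark | $+$ | $\kappa c_1>2c_2$ | unstable below $v_c$, stable above |
| bright-bright | $-$ | none | stable for all $v$ |
| bright-bright | $+$ | none | unstable for all $v$ |
| dark-dark | $-$ | none | unstable below $v_c$, stable above |
| dark-dark | $+$ | $\kappa=1$ | unstable below the speed of spin sound |

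The thresholds have a common origin. When $D>0$, passing momentum between the components lowers the uncoupled energy. In a moving pair it also changes the depth of a dark soliton, and the resulting density mismatch costs energy. The two effects balance at $v_c$. The Painlevé condition plays no role in this balance.

We have not decided the threshold $|v|=v_c$ itself. Bright-dark pairs with $b_{12}<0$ also remain open, as do dark-dark pairs with $b_{12}>0$ outside the last row of the table. For these two families Eq. (4) shows that the pair is not a constrained energy minimum, but this alone does not prove instability. The effect of a longitudinal trap requires a separate analysis.
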